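\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title{Quark condensate in a weak magnetic field\\ up to and through the chiral transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The condensate of two light flavours is derived as a function of temperature, quark mass and a weak magnetic field, including the transition region. For every $0<T<T_c$ the first two orders of the magnetic response are expressed through zero-field quantities. In the chiral limit the response is proportional to $\sqrt{eB}$, and the term linear in $eB$ vanishes. If the chiral transition belongs to the $O(4)$ class, the condensate near $T_c$ obeys a universal equation of state in which the field introduces no new constant. This equation is calculated at large $N$ and at first order in $\epsilon=4-d$, and the critical line is calculated at order $\epsilon^2$. Both expansions show that a weak field raises the critical temperature of massless QCD, with $T_c(B)-T_c\propto(eB)^{0.668}$ and $\Sigma(T_c,B)\propto(eB)^{0.259}$. A positive lower bound on the response at $T_c$ for small nonzero quark mass is derived without either expansion.
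\end{abstract}

\section{Introduction}

The quark condensate $\Sigma=-\frac12\lan\bar uu+\bar dd\ran$ is the order parameter of chiral symmetry breaking, and its response to a magnetic field is a sensitive test of any description of that phenomenon. Lattice calculations at physical quark masses show that the field increases $\Sigma$ at low temperature. Near the crossover a strong field decreases $\Sigma$ and lowers the transition temperature \cite{Bali,BE}. The lowering persists for heavier quarks \cite{heavy}. Below we put $b=|eB|$ and $m=m_u=m_d$, and $T_c$ denotes the transition temperature at $m=b=0$.

A closed expression for light quarks was proposed by Simonov \cite{Sim} in the Field Correlator Method,
\be
\frac{\Sigma_q(T,B)}{\Sigma(0,0)}=\frac12\left(\frac{\sigma(T)}{\sigma(0)}\right)^{3/2}
\left[\sqrt{1+x^2}+\sqrt{1+\frac{x^2}{(1+8x)^{2/3}}}\,\right],\quad x=\frac{|e_qB|}{\sigma(T)},
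\label{sim}
\ee
where $\sigma(T)$ is the string tension. It describes the data over a wide range of fields for $T<120$~MeV. Two problems were left open in \cite{Sim}: the transition region, where (\ref{sim}) fails, and the joint dependence on $m$, $T$ and $B$.

Chiral perturbation theory is model independent. It was applied at $T=0$ in \cite{SS}, and at $T>0$ in \cite{Ag,Hof}, where a term $T\sqrt b$ was found. The most complete result is Hofmann's two-loop series \cite{Hof}. Being an expansion in $T$, it cannot reach the transition. That region has been studied with quark and meson models \cite{And,Ayala}, the functional renormalization group \cite{KK} and Dyson--Schwinger equations \cite{Gao}. These calculations involve model assumptions or truncations, and they disagree on the sign of the shift of the transition temperature.

The purpose of this paper is to solve both problems of \cite{Sim} for small quark mass and weak field. The starting point is that the leading response then comes from static fluctuations of long wavelength, whose dynamics is fixed by symmetry. No expansion in $T$ and no model of confinement is needed.

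We use several known ideas. The expansion in Goldstone fluctuations at arbitrary $T<T_c$ is due to Hasenfratz and Leutwyler \cite{HL}, and the $O(4)$ description of the transition to \cite{PW}. Scaling in $B\xi^2$, with $\xi$ the correlation length, is familiar in superconductors \cite{FFH}. It has been used for magnetic catalysis at a quantum critical point of planar fermions \cite{Tada} and for conformal theories \cite{Boy}. The enhancement of a neutral order by a field that suppresses a competing charged order was discussed in \cite{DSZ}. To our knowledge, the formula for all $T<T_c$, the bound at $T_c$, and the universal equation of state and critical line obtained below are new. The derivations are at the usual level of effective field theory and the renormalization group.

In section 2 we obtain the condensate in the broken phase. Section 3 treats the critical region. Section 4 compares the results with (\ref{sim}) and with lattice data, and section 5 states their range of validity. The two-loop calculation of the critical line is given in the Appendix.

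\section{From Goldstone fluctuations to the condensate below $T_c$}

Fix any temperature $0<T<T_c$, at zero chemical potentials. Let $\Sigma_0(T)$ and $F(T)$ be the exact condensate and spatial pion decay constant at $m=b=0$. The only long-range fields are the three static pions, described by the unit vector $\mathbf n=(\sqrt{1-\boldsymbol\pi^2/F^2},\boldsymbol\pi/F)$. Their weight is $\exp(-\int d^3x\,\mathcal H/T)$, with \cite{HL}
\be
\mathcal H=\frac{F^2}{2}(D_i\mathbf n)^2-F^2M^2n_0+\ldots,\qquad M^2=\frac{2m\Sigma_0}{F^2}.
\label{H}
\ee
The covariant derivative gives unit charge to $\pi_1+i\pi_2$. We count $M\sim\sqrt b\sim p$. The scale $p$ must be small compared with $2\pi T$, with the other screening masses, and with $1/\ell$, where
\be
\ell(T)=\frac{T}{4\pi F^2(T)}.
\ee

In three dimensions a graph with $L$ loops and $V_k$ vertices of order $p^k$ contributes to the free energy density $f$ at order $p^{\,2+L+\sum_k(k-2)V_k}$. The only candidate vertex of order $p^3$ is the anomalous baryon density, which is forbidden by charge conjugation. Through order $p^4$ we therefore need the graphs of (\ref{H}) with at most two loops, and the tree terms of order $p^4$. The latter are proportional to $m^2$ or to $b^2$. Since
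\be
\Sigma=-\frac12\frac{\partial f}{\partial m}=-\frac{\Sigma_0}{F^2}\frac{\partial f}{\partial M^2},
\label{def}
\ee
they drop out of $\Delta\Sigma=\Sigma(T,m,b)-\Sigma(T,m,0)$.

In dimensional regularization the neutral and charged propagators at coincident points are $TG_0$ and $TG_c$, where
\be
G_0=-\frac{M}{4\pi},\qquad
G_c=\int_0^\infty\frac{ds\,e^{-sM^2}}{(4\pi s)^{3/2}}\frac{bs}{\sinh bs}=-\frac{M+U}{4\pi},
\label{G}
\ee
\begin{align}
U(M,b)&=\frac1{2\sqrt\pi}\int_0^\infty\frac{ds}{s^{3/2}}\,e^{-sM^2}\Big(1-\frac{bs}{\sinh bs}\Big)\nonumber\\
&=-\sqrt{\frac b2}\;\zeta\Big(\frac12,\frac12+\frac{M^2}{2b}\Big)-M .
\label{U}
\end{align}
The function $U$ is positive, and its limits are
\be
U(0,b)=w\sqrt b,\quad w=(2^{-1/2}-1)\,\zeta(\tfrac12)=0.4277;\qquad
U\simeq\frac{b^2}{24M^3}\quad(b\ll M^2).
\label{Ulim}
\ee
The one-loop term obeys $\partial f_1/\partial M^2=\frac T2(G_0+2G_c)$, so it contributes $\ell U$ to $\Delta\Sigma/\Sigma_0$.

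There is no cubic vertex, so the two-loop term is the average of the quartic vertex
\be
\mathcal H_4=\frac{(\boldsymbol\pi\cdot D_i\boldsymbol\pi)^2}{2F^2}+\frac{M^2(\boldsymbol\pi^2)^2}{8F^2}.
\ee
Space inversion gives $\lan\pi_aD_i\pi_b\ran=0$. The field equation gives $\lan(D_i\pi_a)^2\ran=-M^2\lan\pi_a^2\ran$. Hence
\begin{align}
f_2&=\frac{T^2M^2}{8F^2}\Big[-4(G_0^2+2G_c^2)+(G_0+2G_c)^2+2(G_0^2+2G_c^2)\Big]\nonumber\\
&=\frac{T^2M^2}{8F^2}\,G_0(4G_c-G_0)=\frac{F^2\ell^2M^3}{8}(3M+4U).
\end{align}
The terms $G_c^2$ have cancelled. Using (\ref{def}), we obtain
\be
\frac{\Delta\Sigma}{\Sigma_0(T)}=\ell\,U-\frac{\ell^2M}{4}\Big(3U+M\frac{\partial U}{\partial M}\Big)+O(p^3),
\label{main1}
\ee
where the remainder may contain logarithms. This holds for any ratio $b/M^2$. In the chiral limit
\be
\frac{\Sigma(T,B)}{\Sigma(T,0)}=1+\frac{w\,T\sqrt b}{4\pi F^2(T)}+O(b^{3/2}),\qquad 0<T<T_c .
\label{main2}
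\ee
Thus a weak field increases the condensate of massless quarks at every temperature of the broken phase, and no term linear in $b$ appears.

As a check, take the low-temperature forms $\Sigma_0(T)/\Sigma_0(0)=1-T^2/8F_0^2$ and $F(T)/F_0=1-T^2/12F_0^2$ \cite{GL}. Then (\ref{main2}) becomes
\be
\frac{\Delta\Sigma}{\Sigma_0(0)}=\frac{wT\sqrt b}{4\pi F_0^2}\Big(1+\frac{T^2}{24F_0^2}+\ldots\Big).
\ee
Both coefficients agree with Eq.~(3.19) of \cite{Hof}. The term linear in $b$ in that equation cancels the vacuum term of \cite{SS}, as (\ref{main2}) requires. Equation (\ref{main2}) extends these results to all orders in $T$.

The same calculation determines the shift of the transition if it is of first order, with latent heat $\mathcal L$ per unit volume. At $m=0$ the field raises the free energy of the broken phase by
$$
\frac{Tb}{2\pi}\sum_{k\ge0}\sqrt{(2k+1)b}=\frac{\zeta(-\frac12,\frac12)}{\sqrt2\,\pi}\,Tb^{3/2}=0.0137\,Tb^{3/2}.
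$$
The symmetric phase has finite screening lengths and responds only at order $b^2$. Equating the two free energies, as was done for deconfinement in \cite{AF}, gives
\be
T_c(B)-T_c\simeq-0.0137\,\frac{T_c^2\,b^{3/2}}{\mathcal L}\qquad\mbox{(first order)}.
\label{first}
\ee
If the transition is continuous, $\ell$ diverges at $T_c$ and the series in $\ell p$ must be summed. We turn to this case.

\section{From $O(4)$ scaling to the condensate in the critical region}

In this section we assume that the transition at $m=b=0$ is continuous and belongs to the three-dimensional $O(4)$ class \cite{PW}. Lattice results are consistent with this \cite{Ding}. We put $t=(T-T_c)/T_c$ and use the exponents $\nu=0.748$, $\eta=0.036$ and $\omega=0.755$ \cite{Has}. The quark mass has scaling dimension $y=(5-\eta)/2=2.482$.

The electric charge is the sum of $I_3$ and terms that act trivially on the order parameter. The field is therefore a background gauge field for one $SO(2)$ subgroup of $O(4)$, with unit charge. By gauge invariance the flux through a given contour is unchanged by coarse graining. A change of length scale by a factor $s$ thus takes $b$ to $s^2b$, with no anomalous dimension and no normalization constant.

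All other couplings to the field, including those produced by the quark structure of mesons, contain the field strength explicitly. A term linear in $\mathbf B$ must multiply a vector operator. Unless it is a total derivative, such an operator has dimension at least 2 by unitarity, so the term has dimension at least 4. The same lower bound holds for terms with more powers of $\mathbf B$. All these couplings are irrelevant in three dimensions. They include the analytic shift $t\to t+\kappa b^2$, through which short-distance effects such as those of sea quarks enter.

The singular part of the free energy therefore satisfies
\be
f_s(t,m,b)=s^{-3}f_s(s^{1/\nu}t,\,s^ym,\,s^2b).
\label{RG}
\ee
We fix the normalizations of $t$ and $m$ by two pion screening masses at zero field: $M_+=M_0t^\nu$ at $m=0$, $t>0$, and $M_c\propto m^{1/y}$ at $t=0$. Differentiating (\ref{RG}) and taking $s=1/M_c$, we find
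\be
\Sigma(T,m,B)=\frac{T_cM_c^3}{m}\;
\mathcal S\Big(t\,\Big(\frac{M_0}{M_c}\Big)^{1/\nu},\ \frac{b}{M_c^2}\Big).
\label{scal}
\ee
The function $\mathcal S$ is universal, including its normalization. The leading corrections are of relative order $k^\omega$, where $k$ is the largest of $M_0|t|^\nu$, $M_c$ and $\sqrt b$ in hadronic units.

For $m\to0$ we take $s=b^{-1/2}$ instead and obtain $\Sigma=b^{(1+\eta)/4}\Phi(t\,b^{-1/2\nu})$. Since $\ell\propto|t|^{-\nu}$, this agrees with (\ref{main2}). The transition lies at a fixed value of the argument of $\Phi$, so
\be
\frac{T_c(B)-T_c}{T_c}=Q\,\Big(\frac{b}{M_0^2}\Big)^{1/2\nu},\qquad \frac1{2\nu}=0.668,
\label{Tc}
\ee
with a universal number $Q$. If $Q>0$, the field creates a condensate at the zero-field critical temperature,
\be
\Sigma(T_c,B)\propto b^{(1+\eta)/4}=b^{\,0.259}.
\label{Sc}
\ee
We now calculate the equation of state and $Q$.

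\subsection*{Equation of state and critical line}

By universality we may use the action
\be
S=\int d^dx\Big[\tfrac12(D\boldsymbol\phi)^2+\tfrac12r_0\boldsymbol\phi^2+\tfrac\lambda4(\boldsymbol\phi^2)^2-h\phi_0\Big].
\label{S}
\ee
The field has $N$ real components, of which $n$ form pairs of unit charge. QCD corresponds to $N=4$, $n=2$, $h\propto m$ and $\phi\equiv\lan\phi_0\ran\propto\Sigma$.

First let $N\to\infty$ at fixed $n/N$ in $d=3$. The saddle point is then exact \cite{MZ}. With $\mu$ the neutral pion screening mass, its equations are $h=\mu^2\phi$ and $\mu^2=r_0+\lambda[\phi^2+(N-n)G_0+nG_c]$, where $G_0$ and $G_c$ are taken at mass $\mu$. The term $\mu^2/\lambda$ is a correction to scaling. Dropping it and writing $\tau=r_0/\lambda\propto t$, we get
\be
\phi^2+\tau=\frac{N\mu+n\,U(\mu,b)}{4\pi},\qquad \mu^2=\frac h\phi .
\label{EN}
\ee
The right side increases with $\mu$, so the solution is unique for $h>0$. In the chiral limit the ordered solution has $\mu=0$ and $\phi^2=nw\sqrt b/4\pi-\tau$. At $b=0$ and $\tau>0$ one has $M_+=4\pi\tau/N$, so that $\nu=1$ and
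\be
Q=\frac nN\,w>0\qquad(N\to\infty).
\label{QN}
\ee

Next keep $N$ finite and expand in $\epsilon=4-d$, as was done at zero field in \cite{BWW}. The one-loop equation of state is
$$
h/\phi=r_0+\lambda\phi^2+\lambda\big[3G_0(R)+(N-1-n)G_0(P)+nG_c(P)\big].
$$
The arguments are the squared masses, which to this order are $P=h/\phi$ and $R=P+2\lambda\phi^2$. In four dimensions $G_c(P)-G_0(P)=-bI(P/b)/16\pi^2$, where
\be
I(x)=\int_0^\infty\frac{ds}{s^2}e^{-xs}\Big(1-\frac s{\sinh s}\Big)
=x\ln\frac x2-x+\ln2\pi-2\ln\Gamma\Big(\frac{1+x}2\Big).
\ee
We subtract the pole at the scale $\Lambda$, put $\bar\Lambda^2=e^{1-\gamma}\Lambda^2$ with $\gamma$ the Euler constant, and set the coupling to its fixed point (\ref{ren}). With $r\propto t$ the renormalized mass parameter, this gives
\be
\frac h\phi=r+\lambda\phi^2+\frac{\epsilon}{2(N+8)}
\Big[3R\ln\frac R{\bar\Lambda^2}+(N-1)P\ln\frac P{\bar\Lambda^2}-n\,b\,I\Big(\frac Pb\Big)\Big]+O(\epsilon^2).
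\label{Ee}
\ee

Equations (\ref{EN}) and (\ref{Ee}) give the scaling function (\ref{scal}) for arbitrary ratios of the three variables. In the ordered phase at $h=0$, the field enters them only through $\tau-nw\sqrt b/4\pi$ and $r-n\epsilon b\ln2/[2(N+8)]$ respectively. In both approximations the field therefore moves the whole curve $\Sigma(T)$ rigidly to higher temperature.

The two-loop calculation in the Appendix gives the amplitude in (\ref{Tc}) for any $N$ and $n$. For QCD it is
\be
Q=\frac{\ln2}{12}\,\epsilon\,\big[1+0.56\,\epsilon+O(\epsilon^2)\big].
\label{Q}
\ee
Both terms are positive. The physical reason is that the Landau gap suppresses the charged fluctuations which help to destroy the condensate.

On the line (\ref{Tc}) the lowest charged mode has squared mass $b\,[1+O(\epsilon)]$. The two neutral fields are massless and have a positive quartic coupling. Within the $\epsilon$ expansion the transition thus stays continuous, and close to the line it crosses over to the $O(2)$ class.

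For $m>0$ define the pseudocritical temperature $T_{pc}$ by the maximum of $\partial\Sigma/\partial m$. All modes are now massive, so $\mathcal S$ has an expansion in $b^2/M_c^4$. It follows that
\be
\frac{\partial^2T_{pc}}{\partial b^2}\Big|_{b=0}\propto M_c^{1/\nu-4}\propto m^{-1.07}.
\label{curv}
\ee
The coefficient can be found at large $N$. For small $b$, a rescaling brings (\ref{EN}) to the form $\phi^2+\tau=\mu+g/\mu^3$, with $g=nb^2/24N$. To first order in $g$,
$$
(\partial h/\partial\phi)_\tau=\mu^2+4h^2\mu^{-3}(1+3g\mu^{-4}).
$$
At fixed $h$ this is smallest at $\mu=\mu_p+\frac75g\mu_p^{-3}$, where $\mu_p^5=6h^2$. At that point $\tau=\frac56\mu_p+\frac{10}3g\mu_p^{-3}$, so
\be
\frac{T_{pc}(B)-T_c}{T_{pc}(0)-T_c}=1+\frac{n}{6N}\frac{b^2}{\mu_p^4}+O(b^4)\qquad(N\to\infty).
\label{Tpc}
\ee
The divergent curvature is positive. For small enough $m$ it exceeds the regular contribution from $\kappa b^2$, whatever the sign of $\kappa$.

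\subsection*{A lower bound at the critical temperature}

At $T=T_c$ and $b\ll M_c^2$ the sign of the response can be established directly for $N=4$ and $d=3$. We have $f_s(b)-f_s(0)=\frac12T_c\Pi(0)b^2+O(b^4)$, where $\Pi$ is the current polarization function of the three-dimensional scaling theory. Reflection positivity gives
\be
\Pi(0)=\frac1\pi\int\frac{ds}{s}\,\rho(s),\qquad\rho\ge0 .
\ee
No subtraction is needed, because a conserved current has $\rho\propto s^{-1/2}$ at large $s$. A contact term would belong to the regular part of $f$. The only scale is $M_c$, so $\Pi(0)=C/(24\pi M_c)$ with a universal constant $C>0$. Using $M_c\propto m^{1/y}$ and $\Sigma=-\frac12\partial f/\partial m$, we obtain
\be
\Delta\Sigma(T_c)=\frac Cy\,\frac{T_c\,b^2}{96\pi\,m\,M_c}\ \propto\ m^{-1.40}\,b^2 .
\label{resp}
\ee
This is positive, and for small $m$ it dominates the regular term of order $mb^2$.

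The constant $C$ can be bounded by Okubo's method \cite{Okubo}. A free complex scalar has
$$
\Pi(q^2)=\frac1{8\pi}\int_0^1\frac{(1-2x)^2\,dx}{\sqrt{M_c^2+x(1-x)q^2}},
$$
which gives $C=1$ and $\rho=(s-4M_c^2)/(16s^{3/2})$. In the interacting theory the $\pi^+\pi^-$ states contribute this density times $|F_V(s)|^2$. Here $F_V$ is the charge form factor, and $F_V(0)=1$. We make the standard assumption that $F_V$ is polynomially bounded and analytic outside the cut $s\ge4M_c^2$; in particular, two pions have no vector bound state.

The substitution $s=16M_c^2v/(1+v)^2$ maps the unit disc onto the cut plane. On the circle $v=e^{i\theta}$ one has $s=4M_c^2/\cos^2(\theta/2)$ and $|1-v|=2|\sin(\theta/2)|$. Dropping all other states,
\begin{align}
\Pi(0)&\ge\frac1{32\pi M_c}\int_0^\pi d\theta\,\sin^3\frac\theta2\,|F_V|^2\nonumber\\
&=\frac1{256M_c}\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\big|(1-v)^{3/2}F_V\big|^2\ \ge\ \frac1{256M_c}.
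\end{align}
The last step is Parseval's inequality for an analytic function equal to 1 at $v=0$. Therefore
\be
C\ge\frac{3\pi}{32}.
\label{bound}
\ee
Critical interactions cannot reduce the response (\ref{resp}) below 29\% of the value given by a pointlike pion of the same screening mass.

\section{Numerical estimates and comparison with earlier results}

Table 1 compares the leading weak-field behaviour with that of (\ref{sim}). At any fixed $T<T_c$, (\ref{sim}) is quadratic in a weak field, and for every field it vanishes together with $\sigma(T)$. It therefore cannot be the weak-field form of the condensate in the chiral limit. The missing terms come from pion loops, and an analytic dependence of $\sigma$ on $b^2$ would not supply them.

\begin{table}[!htb]
\caption{Leading dependence on a weak field. The last four rows assume an $O(4)$ transition.}
\begin{center}
\begin{tabular}{|l|c|c|}
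\hline
Quantity & Eq.~(\ref{sim}) & This work\\
\hline
$\Delta\Sigma/\Sigma$, $\ 0<T<T_c$, $m=0$ & $(e_qB)^2/2\sigma^2$ & $wT\sqrt b/4\pi F^2(T)$\\
$\Sigma(T_c,B)$, $\ m=0$ & 0 & $\propto b^{0.259}$\\
$T_c(B)-T_c$, $\ m=0$ & 0 & $\propto b^{0.668}$\\
$\Delta\Sigma(T_c)$, $\ b\ll M_c^2$ & not given & $\propto m^{-1.40}b^2$\\
$T_{pc}(B)-T_{pc}(0)$, $\ b\ll M_c^2$ & not given & $\propto m^{-1.07}b^2$\\
\hline
\end{tabular}
\end{center}
\end{table}

At $\epsilon=1$ the series (\ref{Q}) gives $Q=0.09$, and its Pad\'e form gives $0.13$. The large-$N$ result with $n/N=1/2$ is $0.21$. For an order of magnitude take $Q=0.1$, $T_c=132$~MeV \cite{Ding} and $M_0\sim2\pi T_c$. The shift (\ref{Tc}) is then about 4~MeV at $eB=0.1$~GeV$^2$.

The data of \cite{Bali} are for physical quark masses and $eB\ge0.2$~GeV$^2$, so they cannot test the exponents. They do allow a rough check of the size of the effect. We put $N=4$, $n=2$ in (\ref{EN}) and use the vacuum normalization $\phi=F_0K/\sqrt T$, $h=F_0m_\pi^2/\sqrt T$. Here $K$ is the normalized condensate of \cite{Bali}, with $F_0=86$~MeV and $m_\pi=135$~MeV. These are additional approximations, made only for this comparison. Eliminating $\tau$ in favour of the zero-field value $K_0(T)$ gives
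\be
K^2-K_0^2=\frac{T}{4\pi F_0^2}\left[4m_\pi\Big(\frac1{\sqrt K}-\frac1{\sqrt{K_0}}\Big)+2U\Big(\frac{m_\pi}{\sqrt K},b\Big)\right].
\label{K}
\ee
As in \cite{Sim}, the only thermal input is $K_0(T)$. Nothing is fitted at nonzero field. The results are shown in Table 2.

\begin{table}[!htb]
\caption{The flavour-averaged condensate at $eB=0.2$~GeV$^2$. In (\ref{sim}) we use $\sigma(T)=0.18\,K_0^{2/3}$~GeV$^2$.}
\begin{center}
\small
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
$T$ (MeV) &113&130&142&148&153&163&176\\
\hline
$K_0$ \cite{Bali} &0.90&0.80&0.68&0.57&0.49&0.26&0.08\\
$K$, (\ref{sim}) &1.00&0.91&0.79&0.68&0.60&0.37&0.18\\
$K$, (\ref{K}) &1.00&0.91&0.80&0.68&0.60&0.30&0.08\\
$K$ \cite{Bali} &1.01(6)&0.93(5)&0.78(3)&0.65(3)&0.56(3)&0.25(3)&0.07(3)\\
\hline
\end{tabular}
\end{center}
\end{table}

Pion fluctuations alone give a response of the observed size. The two formulas nearly coincide up to 153~MeV, and (\ref{K}) is closer to the data above that temperature. The agreement does not extend to stronger fields. At $eB=0.4$~GeV$^2$ and $T=153$~MeV, (\ref{K}) gives $0.71$ against the lattice value $0.53(3)$, so the terms omitted in (\ref{scal}) are already important there.

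\section{Conclusions}

Equations (\ref{main1}), (\ref{scal}), (\ref{EN}) and (\ref{Ee}) give the joint dependence of the light quark condensate on temperature, quark mass and magnetic field, from low temperature through the transition. They apply to small $m$ and weak fields. They do not describe fields of order 1~GeV$^2$, where (\ref{sim}) remains useful at low temperature.

The results rest on different assumptions. Equations (\ref{main1}) and (\ref{main2}) need only spontaneous chiral symmetry breaking. The scaling laws and the positive sign of (\ref{resp}) need an $O(4)$ transition, and the bound (\ref{bound}) also uses analyticity of the form factor. The sign of $Q$ has been calculated at large $N$ and in two orders of the $\epsilon$ expansion, and the sign in (\ref{curv}) at large $N$. We have not proved these two signs directly at $N=4$, $d=3$.

With these signs, a weak field raises the transition temperature for sufficiently light quarks. If the decrease seen on the lattice at strong field survives in the chiral limit, then $T_c(B)$ has a maximum at nonzero field. A first-order transition would instead give the initial decrease (\ref{first}). Simulations with lighter quarks and $eB$ of order $M_c^2$ could test (\ref{scal}) with both constants fixed at zero field, and could use the field to probe the order of the chiral transition.

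\vspace{1cm}
\noindent{\bf Appendix A1}\\

\noindent{\bf The critical line at two loops}\\

\setcounter{equation}{0}\def\theequation{A\arabic{equation}}

We use (\ref{S}) at $h=0$ in dimensional regularization and put $z=\epsilon/2$. Let $G_0(x)$ and $G_c(x)$ be the neutral and charged propagators at zero mass. Let $G$ and $G'$ be the charged propagator at coincident points and its derivative with respect to the squared mass, both at zero mass.

On the critical line the inverse neutral propagator vanishes at zero momentum. The purely neutral tadpole and sunset graphs are then scaleless and vanish. At first order $r_0=-n\lambda G$, so the charged fields have squared mass $r_0+(n+2)\lambda G=2\lambda G$. Inserting this mass in the charged tadpole and adding the sunset graph with two charged lines, we have
\be
r_0=-n\lambda G-2n\lambda^2GG'+2n\lambda^2E,\qquad E=\int d^dx\,G_0(x)|G_c(x)|^2 .
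\label{r0}
\ee

Set $b=1$ for the moment. The proper-time representation gives $(4\pi)^{d/2}G=-A(z)$ and $(4\pi)^{d/2}G'=A(1+z)$, where by analytic continuation
\be
A(z)=-\int_0^\infty\frac{s^{z-1}ds}{\sinh s}=-2(1-2^{-z})\Gamma(z)\zeta(z).
\ee
The required expansions are
\be
A(z)=\ln2\,[1+az+O(z^2)],\qquad A(1+z)=-\frac1z-\ln2+O(z),
\ee
with $a=\ln2\pi-\frac12\ln2-\gamma=0.9141$.

In $E$, give the charged lines proper times $s_1,s_2$ and the neutral line proper time $1/v$. Put $s=s_1+s_2$, $X=\coth s_1+\coth s_2$ and $Y=1/s_1+1/s_2$. The Schwinger phases cancel, and the Gaussian integral over $x$ gives
\be
(4\pi)^dE=\int\frac{ds_1ds_2\,(s_1s_2)^{z-1}}{\sinh s_1\sinh s_2}\int_0^\infty\frac{v^{-z}\,dv}{(X+v)(Y+v)^{1-z}} .
\label{E}
\ee
Write the right side as $E_1+E_2$, where $E_1$ is obtained by replacing $X$ with $Y$. The $v$ integral in $E_1$ equals $1/[(1-z)Y]$. Using $X\sinh s_1\sinh s_2=\sinh s$ and $Ys_1s_2=s$, we find
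$$
E_1=\frac2{1-z}\int_0^\infty\frac{ds}{s\sinh s}\int_0^sds_1\,[s_1(s-s_1)]^z\coth s_1 .
$$
Separating $1/s_1$ from $\coth s_1$ shows that the inner integral is $s^{2z}/z+\ln(\sinh s/s)+O(z)$. Hence, up to $O(z)$,
\be
E_1=-\frac{2A(2z)}{z(1-z)}+2J_0=-A(z)\Big(\frac2z+2a+2\Big)+2J_0,
\ee
where $J_0=\int_0^\infty j(s)\,ds$ and $j(s)=\ln(\sinh s/s)/(s\sinh s)$.

The remainder $E_2$ converges at $z=0$. There its $v$ integral is $\ln(X/Y)/(X-Y)-1/Y$. With the measure of (\ref{E}) at $z=0$, the integral of $1/Y-1/X$ equals $2J_0$. Therefore, with $\delta=X/Y-1$,
\be
J\equiv2J_0+E_2=\int\frac{ds_1ds_2}{s_1s_2\sinh s}\Big[\frac{(1+\delta)\ln(1+\delta)}{\delta}-1\Big].
\ee
The bracket lies between $\delta/(2+\delta)$ and $\delta/2$. Concavity of $\coth x-1/x$ gives $0\le\delta\le\frac s2\coth\frac s2-1$. It follows that
\be
\int_0^\infty\frac{2j(s)\,ds}{1+\frac s2\coth\frac s2}\le J\le J_0 .
\ee
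The trapezoidal rule with unit step, which converges exponentially for these even analytic integrands, gives $0.334$ and $0.372$. Thus $0.33<J<0.38$, which is sufficient below.

Restoring $b$ and putting $\hat\lambda=\lambda b^{-z}/(4\pi)^{d/2}$, we can write (\ref{r0}) as
\be
r_0=n\hat\lambda\,b\,A(z)\Big[1-\hat\lambda\Big(\frac6z+2D\Big)\Big],\qquad D=\ln2+2a+2-\frac J{\ln2}.
\ee
The counterterms and the fixed point are those of the zero-field theory \cite{KS}:
\begin{gather}
\frac{\lambda}{(4\pi)^{d/2}}=\Lambda^\epsilon u\Big[1+\frac{(N+8)u}z\Big],\qquad
r_0=r\Big[1+\frac{(N+2)u}z\Big],\nonumber\\
u_*=\frac{\epsilon}{2(N+8)}\Big[1+\frac{3(3N+14)}{(N+8)^2}\,\epsilon\Big].
\label{ren}
\end{gather}
The poles cancel, since $(N+8)-(N+2)-6=0$, and the critical value of $r$ is
\be
r_c=n\,u\,b\ln2\,\Big[1+az-2uD+(6u-z)\ln\frac b{\Lambda^2}\Big].
\ee
At the fixed point $6u_*-z=-(N+2)u_*=1/2\nu-1$ to first order. This confirms the exponent in (\ref{Tc}).

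It remains to express $r$ through the zero-field screening mass. Equation (\ref{Ee}) at $b=\phi=0$ and $P=M_+^2$ gives
$$
r/\Lambda^2=\big[1+(N+2)(1-\gamma)u_*\big]\,(M_+^2/\Lambda^2)^{1/2\nu}.
$$
By (\ref{Tc}), $Q$ equals $(M_+^2/b)^{1/2\nu}$ at $r=r_c$. Choosing $\Lambda^2=b$, we obtain
\be
Q=\frac{n\,\epsilon\ln2}{2(N+8)}\,\big[1+c_N\epsilon+O(\epsilon^2)\big],
\label{QA}
\ee
\be
c_N=\frac{3(3N+14)}{(N+8)^2}+\frac a2-\frac{D}{N+8}-\frac{(N+2)(1-\gamma)}{2(N+8)} .
\ee
For $N=4$ this gives $c_4=0.516+0.120J=0.56$, which is (\ref{Q}).

As a last check, the saddle point in $d$ dimensions gives $Q=(n/N)A(z)/|\Gamma(z-1)|$ at large $N$. Its expansion reproduces (\ref{QA}) with $c_\infty=(a-1+\gamma)/2=0.246$. At $\epsilon=1$ the two terms sum to $0.432\,n/N$, within one percent of the exact value (\ref{QN}).

\begin{thebibliography}{99}
\bibitem{Bali} G.~S.~Bali, F.~Bruckmann, G.~Endr\H{o}di, Z.~Fodor, S.~D.~Katz and A.~Sch\"afer, Phys. Rev. D {\bf 86}, 071502 (2012), arXiv:1206.4205.
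\bibitem{BE} B.~B.~Brandt and G.~Endr\H{o}di, arXiv:2604.26715.
\bibitem{heavy} M.~D'Elia, F.~Manigrasso, F.~Negro and F.~Sanfilippo, Phys. Rev. D {\bf 98}, 054509 (2018); G.~Endr\H{o}di et al., JHEP {\bf 07}, 007 (2019), arXiv:1904.10296.
\bibitem{Sim} Yu.~A.~Simonov, arXiv:2201.09253.
\bibitem{SS} I.~A.~Shushpanov and A.~V.~Smilga, Phys. Lett. B {\bf 402}, 351 (1997).
\bibitem{Ag} N.~O.~Agasian, arXiv:hep-ph/0005300; J.~O.~Andersen, arXiv:1202.2051 and arXiv:1205.6978.
\bibitem{Hof} C.~P.~Hofmann, arXiv:2006.07717.
\bibitem{And} J.~O.~Andersen, arXiv:2102.13165.
\bibitem{Ayala} A.~Ayala, M.~Loewe and R.~Zamora, arXiv:1406.7408.
\bibitem{KK} K.~Kamikado and T.~Kanazawa, JHEP {\bf 03}, 009 (2014).
\bibitem{Gao} F.~Gao, K.~Huang, Y.~Lu and Y.~Liu, arXiv:2606.23736.
\bibitem{HL} P.~Hasenfratz and H.~Leutwyler, Nucl. Phys. B {\bf 343}, 241 (1990).
\bibitem{PW} R.~D.~Pisarski and F.~Wilczek, Phys. Rev. D {\bf 29}, 338 (1984); K.~Rajagopal and F.~Wilczek, Nucl. Phys. B {\bf 399}, 395 (1993).
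\bibitem{FFH} D.~S.~Fisher, M.~P.~A.~Fisher and D.~A.~Huse, Phys. Rev. B {\bf 43}, 130 (1991); I.~D.~Lawrie, Phys. Rev. Lett. {\bf 79}, 131 (1997).
\bibitem{Tada} Y.~Tada, arXiv:2005.01990.
\bibitem{Boy} R.~Boyack, L.~Delacr\'etaz, \'E.~Dupuis and W.~Witczak-Krempa, arXiv:2312.12546.
\bibitem{DSZ} E.~Demler, S.~Sachdev and Y.~Zhang, Phys. Rev. Lett. {\bf 87}, 067202 (2001).
\bibitem{GL} J.~Gasser and H.~Leutwyler, Phys. Lett. B {\bf 184}, 83 (1987).
\bibitem{AF} N.~O.~Agasian and S.~M.~Fedorov, Phys. Lett. B {\bf 663}, 445 (2008).
\bibitem{Ding} H.-T.~Ding et al., Phys. Rev. Lett. {\bf 123}, 062002 (2019).
\bibitem{Has} M.~Hasenbusch, arXiv:2112.03783.
\bibitem{MZ} M.~Moshe and J.~Zinn-Justin, Phys. Rept. {\bf 385}, 69 (2003).
\bibitem{BWW} E.~Br\'ezin, D.~J.~Wallace and K.~G.~Wilson, Phys. Rev. B {\bf 7}, 232 (1973).
\bibitem{Okubo} S.~Okubo, Phys. Rev. D {\bf 3}, 2807 (1971).
\bibitem{KS} H.~Kleinert and V.~Schulte-Frohlinde, {\it Critical Properties of $\phi^4$-Theories} (World Scientific, 2001).
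\end{thebibliography}

\end{document}
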